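\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\st}{\mathrm{st}}
\newcommand{\fst}{\forall^{\st}}
\newcommand{\est}{\exists^{\st}}
\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\eha}{\textsf{E-HA}^{\omega}}
\newcommand{\epa}{\textsf{E-PA}^{\omega}}
\newcommand{\ehas}{\textsf{E-HA}^{\omega*}}
\newcommand{\epas}{\textsf{E-PA}^{\omega*}}
\newcommand{\base}{\textsf{E-HA}^{\omega*}_{\st}}
\newcommand{\HH}{\ax{H}}
\newcommand{\PP}{\ax{P}}
\newcommand{\HACi}{\ax{HAC}_{\mathrm{int}}}
\newcommand{\DC}{\ax{DC}^{\st}}
\newcommand{\BI}{\ax{BI}^{\st}}
\newcommand{\DNS}{\ax{DNS}^{\st}}
\newcommand{\Ext}{\ax{E}^{\st}}
\newcommand{\CSAT}{\ax{CSAT}}
\newcommand{\SAT}{\ax{SAT}}
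\newcommand{\ST}{\ax{ST}}
\newcommand{\TBR}{\ax{TBR}}
\newcommand{\CF}{\ax{CF}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Full}{\mathcal{S}}
\newcommand{\Ult}{{}^{*}\mathcal{S}}
\newcommand{\tup}[1]{\underline{#1}}

\begin{document}

\title{Countable saturation and standardization are conservative
in nonstandard arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Van den Berg, Briseid and Safarik showed that their nonstandard systems
$\HH$ and $\PP$ are conservative over $\eha$ and $\epa$. We prove that $\PP$
remains conservative after adding countable saturation, countable
standardization, external dependent choice and extensionality for standard
objects, although the first of these already lets it interpret second-order
arithmetic. Likewise, $\HH$ remains conservative after adding external bar
induction, the double negation shift and standard extensionality. Both results
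hold relative to arbitrary internal axioms and come with a term extraction
theorem. We also determine exactly at which types saturation and
standardization can be added conservatively.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we strengthen the conservation theorems for constructive and
classical nonstandard arithmetic proved by van den Berg, Briseid and Safarik
\cite{BBS12}. Their systems, now called $\HH$ and $\PP$, combine Nelson's
idealization principle with a herbrandized axiom of choice. By means of
functional interpretations they showed that every \emph{internal} theorem of
these systems, that is, every theorem not mentioning standardness, is provable
in $\eha$ or $\epa$, respectively. Several tools of nonstandard analysis are
missing from $\PP$: transfer, standardization, saturation, and extensionality
relative to the standard objects. It is natural to ask which of them can be
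restored.

For transfer the answer is known. The conjecture in \cite{BBS12} that it can
be added to $\PP$ conservatively is false \cite{FG15,BS19}, but van den Berg
and Sanders \cite{BS19} proved that transfer without parameters is
conservative. For the other principles the known results involve a stronger
base theory. Normann and Sanders \cite{NS19} show that a weak version of $\PP$
with standard parts of sets of numbers is conservative over a second-order
system containing weak K\"onig's lemma. Escard\'o and Oliva \cite{EO17}
interpret the double negation shift, and with it external countable choice,
using Spector's bar recursion. Building on this, van den Berg, Briseid and
Safarik \cite{BBS17} interpret $\PP$ with countable saturation $\CSAT$ in
$\epa$ with bar recursion. They also show that $\PP+\CSAT$ interprets full
second-order arithmetic. Standard extensionality, finally, is singled out as an
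obstacle in \cite[Section 3.3]{BBS12} and is left out in \cite{BS19,NS19}
because it obstructs term extraction.

In view of its strength, one would hardly expect $\PP+\CSAT$ to be conservative
over $\epa$. Nevertheless it is, and much more is true
(Theorem \ref{main}):
\begin{enumerate}
\item $\PP$ stays conservative over $\epa$ if one adds, all at once, $\CSAT$,
countable standardization and dependent choice for arbitrary external formulas,
standard extensionality, and even the relativizations to the standard objects
of all true sentences of second-order arithmetic.
\item $\HH$ stays conservative over $\eha$ if one adds bar induction and the
double negation shift for arbitrary external formulas, together with standard
extensionality.
\end{enumerate}
There is no conflict with \cite{BBS17}. The interpretation given there turns
theorems of second-order arithmetic into statements about the standard numbers,
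and without transfer these need not have internal consequences.

The difficulty lies in the interaction with herbrandized choice. Without it,
one could take a countably saturated model of $\epas$ and call the values of
closed terms standard. With it, every external sequence of standard objects
must be covered by a standard functional, and these new functionals can be fed
to arbitrary terms. Our idea is to cut off bar recursion at depth $N$, which
gives a term $bN$ of G\"odel's $\mathcal T$, and to postulate that $bN$ is
standard for some infinite $N$. This postulate suffices for dependent choice
and bar induction. On the other hand, the functional interpretation shows that
any one proof only needs $N$ to exceed a number $p(bN)$, where $p$ is a closed
term. By a continuity argument, some ordinary numeral has this property.

Several ingredients are borrowed. The model in Section 3 is a variant of
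Normann's nonstandard description of the continuous functionals \cite{Nor83},
and the argument for Lemma \ref{brcont} is modelled on Scarpellini's proof that
continuous functionals admit bar recursion \cite{Sca71}. Sanders \cite{San15}
has used recursion up to a nonstandard depth to study the Gandy--Hyland
functional. The bar recursions in Section 5 adapt those of Howard \cite{How68}
and of Escard\'o and Oliva \cite{EO17}. What is new is the elimination of bar
recursion from the conclusion, and the resulting conservation theorems.

The paper is organized as follows. Section 2 recalls the systems and lists the
principles we will add. Section 3 contains the continuity argument. In Section 4
we introduce two axiom schemes and show how to eliminate them, and in Section 5
we derive the promised principles from these schemes. Section 6 shows that
neither uncountable saturation, nor uncountable standardization, nor transfer
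can be added as well. Along the way we answer two questions from \cite{BBS17}.

\section{Formalities}

\subsection{The systems $\HH$ and $\PP$}

We use the framework of \cite{BBS12}. Types are built from $0$ by forming
$\sigma\to\tau$ and the type $\sigma^*$ of finite sequences. The systems $\ehas$
and $\epas$ are the definitional extensions of $\eha$ and $\epa$ to these types.
We write $|s|$ for the length of $s$, $(s)_i$ for its entries, $x\in s$ if $x$
is an entry, and $s*u$ for the result of appending the single object $u$.
Furthermore, $\hat s=\lambda i.(s)_i$ is $s$ padded with a fixed closed term, and
$\bar\alpha n$ and $\bar s n$ are initial segments of length $n$.

The system $\base$ has in addition predicates $\st$ and the relativized
quantifiers $\fst,\est$. Its axioms say that $\st$ respects equality, holds of
closed terms and is preserved by application, and that induction over the
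standard numbers holds for all formulas (\emph{external induction}). So a term
with standard parameters is standard, and so are the entries of a standard
sequence. As in \cite{BBS12}, the letters $\varphi,\psi,\chi,\theta$ denote
internal formulas and capital Greek letters arbitrary ones. Parameters, standard
or not, are allowed unless we exclude them.

The system $\HH$ is $\base$ together with:
\begin{align*}
\ax{I}:\quad& \fst s\,\exists y\,\forall x\in s\,\varphi(x,y)\to
   \exists y\,\fst x\,\varphi(x,y),\\
\ax{NCR}:\quad& \forall y\,\est x\,\Phi(x,y)\to
   \est s\,\forall y\,\exists x\in s\,\Phi(x,y),\\
\ax{HAC}:\quad& \fst x\,\est y\,\Phi(x,y)\to
   \est F\,\fst x\,\exists y\in Fx\,\Phi(x,y),\\
\ax{HIP}:\quad& (\fst x\,\varphi(x)\to\est y\,\Psi(y))\to
   \est s\,(\fst x\,\varphi(x)\to\exists y\in s\,\Psi(y)),\\
\ax{HGMP}:\quad& (\fst x\,\varphi(x)\to\psi)\to
   \est s\,(\forall x\in s\,\varphi(x)\to\psi).
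\end{align*}
The system $\PP$ is $\base$ with classical logic, $\ax I$, and the restriction
$\HACi$ of $\ax{HAC}$ to internal formulas. It proves $\ax{HIP}$ and $\ax{HGMP}$
by classical logic.

Tuples can be coded as single objects using closed pairing and projection terms
(see the proof of \cite[Theorem 5.8]{BBS12}), and we do so tacitly. If a formula
stays true when a number or a sequence in it is enlarged, then a finite list of
candidates for that object can be replaced by its maximum or its concatenation.
We call this \emph{merging}.

Throughout, $(\ax X,\ax X_0)$ is either $(\HH,\ehas)$ or $(\PP,\epas)$, and
$\Delta$ is any set of internal sentences. We will use the following results.

\begin{thm}[\cite{BBS12}]\label{old}\leavevmode
\begin{enumerate}
\item If $\ax X+\Delta\vdash\fst x\,\est y\,\varphi(x,y,\tup a)$, then one can
extract a closed term $t$ with
$\ax X_0+\Delta\vdash\forall x\,\exists y\in tx\,\varphi(x,y,\tup a)$.
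\item Every formula is equivalent in $\ax X$ to one of the form
$\est x\,\fst v\,\varphi(x,v)$.
\end{enumerate}
\end{thm}

For $\HH$ these are consequences of Theorems 5.5 and 5.8 of \cite{BBS12}. For
$\PP$, item 1 follows from Theorem 7.7 there and appears in this form as
\cite[Theorem 2.4]{NS19}, while item 2 is Proposition 7.5 applied to the negated
formula. In item 2 we may assume that $x$ is of sequence type and that $\varphi$
stays true when entries are added to $x$. Indeed, by $\ax I$ the formula is
equivalent to $\est X\,\fst V\,\exists x\in X\,\forall v\in V\,\varphi(x,v)$.

\subsection{The additional principles}

Saturation and standardization at type $\sigma$ are the schemes
\begin{align*}
\SAT_\sigma:\quad&\fst x^\sigma\,\exists y\,\Phi(x,y)\to
   \exists f\,\fst x^\sigma\,\Phi(x,fx),\\
\ST_\sigma:\quad&\est F\,\fst x^\sigma\,(Fx=_0 0\leftrightarrow\Phi(x)).
\end{align*}
Countable saturation $\CSAT$ is $\SAT_0$, and countable standardization is
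$\ST_0$. In the next three schemes $u$ has an arbitrary type $\sigma$, while
$s$ has type $\sigma^*$ and $\alpha$ has type $0\to\sigma$:
\begin{align*}
\DC:\quad&\fst s\,\est u\,\Phi(s,u)\to
   \est\alpha\,\fst n\,\Phi(\bar\alpha n,\alpha n),\\
\BI:\quad&\fst\alpha\,\est n\,\Phi(\bar\alpha n)\land
   \fst s\,(\Phi(s)\leftrightarrow\fst u\,\Phi(s*u))\to\Phi(\langle\rangle),\\
\DNS:\quad&\fst n^0\,\neg\neg\Phi(n)\to\neg\neg\fst n^0\,\Phi(n).
\end{align*}
Thus $\BI$ is monotone bar induction. A special case of $\DC$ is countable
choice,
\[ \ax{AC}_0^{\st}:\quad\fst n^0\,\est u\,\Phi(n,u)\to
   \est\alpha\,\fst n\,\Phi(n,\alpha n), \]
which classically implies $\ST_0$. For $x,y$ of a type
$\sigma_1\to\dots\to\sigma_k\to0$, let $x=^{\st}y$ mean
$\fst\tup z\,(x\tup z=_0y\tup z)$. Standard extensionality is the scheme
\[ \Ext:\quad\fst f,x,y\,(x=^{\st}y\to fx=^{\st}fy). \]
Finally, $\theta^{\st}$ is obtained from $\theta$ by relativizing all
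quantifiers to $\st$.

\begin{thm}[{\cite[Sections 3--5]{BBS17}}]\label{oldsat}
Both $\HH$ and $\PP+\ax{AC}_0^{\st}$ prove $\CSAT$. The system $\PP+\CSAT$
interprets full second-order arithmetic, with the standard numbers as the
numbers.
\end{thm}

\section{Continuous objects in an ultrapower}

This section takes place in ordinary mathematics. Let $\Full$ be the full
set-theoretic type structure and let $\Ult$ be its ultrapower by a nonprincipal
ultrafilter on $\NN$. We regard $\Full$ as an elementary substructure of $\Ult$
and call a number of $\Ult$ \emph{finite} if it lies in $\NN$. Besides overspill
and underspill, we need the fact that for every sequence $(u_i)_{i\in\NN}$ in
$\Ult_\sigma$ there is an $\alpha\in\Ult_{0\to\sigma}$ with $\alpha i=u_i$ for all
finite $i$.

\subsection{The structure $\CC$}

\begin{dfn}
Define relations $\approx$ on $\Ult$ by recursion on the type:
\begin{itemize}
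\item $m\approx_0n$ if $m=n$ and this number is finite;
\item $s\approx_{\sigma^*}t$ if $|s|\approx|t|$ and $(s)_i\approx(t)_i$ for all
$i<|s|$;
\item $f\approx_{\sigma\to\tau}g$ if $fx\approx gy$ whenever $x\approx y$.
\end{itemize}
Let $\CC$ consist of the \emph{continuous} objects, those $x$ with $x\approx x$.
\end{dfn}

By induction on the type, $\approx$ is symmetric and transitive. Clearly $\CC$
is closed under application. It also contains all closed terms: this is immediate
for the combinators and constructors, and follows for the recursors by induction
on the finite number or finite length on which the recursion is performed.
Hence a term with parameters in $\CC$ denotes an element of $\CC$.

We have $\CC_0=\NN$, and $\CC_1$ consists of the functions mapping $\NN$ into
$\NN$. In particular $\CC$ contains all objects of $\Full$ of types $0$ and $1$,
and a sentence of second-order arithmetic, written with function variables,
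holds in $\CC$ if and only if it is true. It also contains every type 2
functional of $\Full$ that is continuous on Baire space. Note finally that for
$x,y\in\CC$ of a type $\sigma_1\to\dots\to\sigma_k\to0$,
\begin{equation}\label{ext}
x\tup z=y\tup z\text{ for all }\tup z\in\CC\quad\Longrightarrow\quad x\approx y,
\end{equation}
because $\tup z\approx\tup z'$ then gives $x\tup z=y\tup z\approx y\tup z'$.

\begin{lemma}[Density]\label{dense}
For each type $\sigma$ there is a closed term $d:0\to\sigma$ such that for all
$F\in\CC_{\sigma\to0}$ and $x\in\CC_\sigma$ there is a finite $j$ with $F(dj)=Fx$.
\end{lemma}
\begin{proof}
Define truncations $\pi_k$ at types $0$, $\sigma\to\tau$ and $\sigma^*$, given by
closed terms uniformly in $k$:
\[ \pi_kn=\min(n,k),\qquad \pi_kF=\lambda x.\pi_k(F(\pi_kx)),\qquad
   \pi_ks=\langle\pi_k(s)_i\rangle_{i<\min(|s|,k)}. \]
If $k$ is infinite, then $x\approx y$ implies $\pi_kx\approx y$, by induction on
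the type.

Next, at each type there are closed terms $f,g,h$ such that
$\pi_kx=g_k(f_kx)$ and $f_kx\le_0hk$ hold in $\Full$. At type $0$ take
$f_k=\pi_k$ and let $g_k$ be the identity. At type $\sigma\to\tau$ let $f_kF$ be
the numerical code of the list
$\langle f^\tau_k(F(g^\sigma_ki))\rangle_{i\le h^\sigma k}$, and let $g_k$ send the
code of a list $l$ to $\lambda x.g^\tau_k((l)_{f^\sigma_kx})$. At type $\sigma^*$
let $f_ks$ code $\langle f^\sigma_k(s)_i\rangle_{i<\min(|s|,k)}$, and let $g_k$
apply $g^\sigma_k$ to each entry. The lengths and entries of these lists are
bounded primitive recursively in $k$, which gives $h$.

Put $d\langle k,i\rangle=g_ki$, using a pairing of numbers. If $F,x\in\CC$, then
$F(\pi_kx)=Fx$ for all infinite $k$, hence by underspill for some finite $k$.
Then $f_kx\le hk$ is finite too, and $j=\langle k,f_kx\rangle$ works.
\end{proof}

\begin{lemma}[Quantifier-free choice]\label{qfac}
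Let $F\in\CC$. If $\CC\models\forall x\,\exists y\,(Fxy=_00)$, then
$\CC\models\exists f\,\forall x\,(Fx(fx)=0)$.
\end{lemma}
\begin{proof}
Fix an infinite $N$. Let $Jx$ be the least $j<N$ with $Fx(dj)=0$, and $N$ if there
is none. Suppose $x\approx x'$. By Lemma \ref{dense}, $Jx$ is finite. Since
$Fx(dj)=Fx'(dj)$ for all finite $j$, we get $Jx=Jx'$. So $J\in\CC$, and we can
take $f=\lambda x.d(Jx)$.
\end{proof}

\subsection{Truncated bar recursion}

Let $Y:(0\to\sigma)\to0$, $G:\sigma^*\to\tau$ and
$K:\sigma^*\to(\sigma\to\tau)\to\tau$. Spector's equation for
$B:\sigma^*\to\tau$ at $s$ is
\begin{equation}\label{br}
Bs=\begin{cases}Gs&\text{if }Y\hat s<|s|,\\
Ks(\lambda u.B(s*u))&\text{otherwise.}\end{cases}
\end{equation}
Define $B_k$ by primitive recursion: $B_0=G$, and $B_{k+1}s$ is the right-hand
side of (\ref{br}) with $B_k$ in place of $B$. Let $b=b_{\sigma,\tau}$ be the
closed term with
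\[ bNYGKs=B_{\max(N-|s|,0)}\,s. \]
Then $\ehas$ proves that $B=bNYGK$ satisfies (\ref{br}) at every $s$ with $|s|<N$.

\begin{lemma}\label{brcont}
If $N$ is infinite, then $bN\in\CC$.
\end{lemma}
\begin{proof}
Let $Y\approx Y'$, $G\approx G'$ and $K\approx K'$, and put $B=bNYGK$ and
$B'=bNY'G'K'$. Call $(s,s')$ \emph{bad} if $s\approx s'$ but
$Bs\not\approx B's'$. We must show that there are no bad pairs.

Let $(s,s')$ be bad. Then $|s|=|s'|$ is finite, so (\ref{br}) applies to $B$ at
$s$ and to $B'$ at $s'$. Moreover $Y\hat s=Y'\hat s'$. This number is at least
$|s|$, as otherwise $Bs=Gs\approx G's'=B's'$. Since $Ks\approx K's'$, it follows
that $\lambda u.B(s*u)\not\approx\lambda u.B'(s'*u)$. So there are $u\approx u'$
such that $(s*u,s'*u')$ is bad.

Iterating this, we find $\alpha,\alpha'\in\Ult$ such that
$(\bar\alpha k,\overline{\alpha'}k)$ is bad for all finite $k\ge|s|$. Thus
$\alpha i\approx\alpha'i$ for all finite $i$, and $Y(\widehat{\bar\alpha k})\ge k$
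for all finite $k\ge|s|$. By overspill, $Y(\widehat{\bar\alpha M})\ge M$ for some
infinite $M$. But $\widehat{\bar\alpha M}$ agrees with $\alpha$ at finite
arguments, so $\widehat{\bar\alpha M}\approx\alpha'$. Hence
$Y(\widehat{\bar\alpha M})$ is finite, a contradiction.
\end{proof}

\section{Two axiom schemes and their elimination}

\begin{dfn}
The scheme $\TBR$ (truncated bar recursion) consists of the sentences
\[ \exists N^0\,\big(\fst n\,(n<N)\land\st(b_{\sigma,\tau}N)\big). \]
The scheme $\CF$ (continuous functionals) consists of the sentences
\[ \est u\,\fst v\,(ruv=_00), \]
where $r$ is a closed term such that $\CC\models\exists u\,\forall v\,(ruv=0)$.
\end{dfn}

\begin{thm}[Term extraction]\label{extract}
Let $\varphi(x,y)$ have no further free variables. From a proof of
$\fst x\,\est y\,\varphi(x,y)$ in $\ax X+\TBR+\CF+\Delta$ one can extract closed
terms $e$ and $t$ such that:
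\begin{enumerate}
\item $\ax X_0+\Delta\vdash\forall k^0,x\,
   \big(ekx=_00\to\exists y\in tkx\,\varphi(x,y)\big)$;
\item for every $x\in\Full\cap\CC$ there is a $k\in\NN$ with $ekx=0$ in $\Full$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\tup b$ list the terms occurring in the instances of $\TBR$ used in the
proof. By pairing, we may assume that the proof uses a single instance
$\est u\,\fst v\,(ruv=0)$ of $\CF$. All these axioms follow from the assumption
that $\tup B$ and $u$ are standard and satisfy the premise of the next formula.
So $\ax X+\Delta$ proves, with $N$ as a free variable,
\[ \fst\tup B,u,x\,\Big(\fst n,v\,\big(\tup B=\tup bN\land n<N\land ruv=0\big)
   \to\est y\,\varphi(x,y)\Big). \]
Applying first $\ax{HIP}$, then $\ax{HGMP}$, and merging, we obtain
\[ \fst\tup B,u,x\,\est n,V,W\,\Big(\tup B=\tup bN\land n<N\land
   \forall v\in V\,(ruv=0)\to\exists y\in W\,\varphi(x,y)\Big). \]
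The matrix is internal and stays true when $n$, $V$ and $W$ are enlarged. By
Theorem \ref{old}.1 and merging, there are closed terms $p,q,w$ which compute
$n,V,W$ from $\tup B,u,x$, provably in $\ax X_0+\Delta$. Substituting $\tup bN$ for
$\tup B$, we see that $\ax X_0+\Delta$ proves, for all $N,u,x$,
\begin{equation}\label{key}
p(\tup bN)ux<N\ \land\ \forall v\in q(\tup bN)ux\,(ruv=0)\ \to\
\exists y\in w(\tup bN)ux\,\varphi(x,y).
\end{equation}
The premise of (\ref{key}) is decided by a closed term. Let $d$ be the term from
Lemma \ref{dense} for the type of $u$. For $k=\langle N,j\rangle$, let $ekx$ be $0$
if the premise holds with $u=dj$ and $1$ otherwise, and let
$tkx=w(\tup bN)(dj)x$. This gives item 1.

For item 2, let $x\in\Full\cap\CC$ and fix an infinite $N$ in $\Ult$. Then
$\tup bN\in\CC$ by Lemma \ref{brcont}. Let $Fu$ be $0$ if
$\forall v\in q(\tup bN)ux\,(ruv=0)$ and $1$ otherwise. As $F$ is given by a
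closed term applied to $\tup bN$ and $x$, it belongs to $\CC$. By the definition
of $\CF$ there is a $u_0\in\CC$ with $ru_0v=0$ for all $v\in\CC$. The entries of
$q(\tup bN)u_0x$ lie in $\CC$, so $Fu_0=0$. Lemma \ref{dense} now gives a finite
$j$ with $F(dj)=0$. Moreover $p(\tup bN)(dj)x\in\CC_0$ is finite, hence less than
$N$. Therefore $\Ult\models\exists k\,(ekx=0)$, and by elementarity the same holds
in $\Full$.
\end{proof}

Item 2 makes no reference to $\Delta$, which need not be true in $\Full$.

\begin{cor}\label{cons}
$\ax X+\TBR+\CF+\Delta$ is a conservative extension of $\ax X_0+\Delta$.
\end{cor}
\begin{proof}
Suppose it proves the internal sentence $\chi$. Apply Theorem \ref{extract} to
$\fst x^0\,\est y^0\,\chi$, with dummy variables $x$ and $y$. There is a numeral
$k$ such that $ek0=0$ is true. By normalization, every closed term of type $0$ is
equal to its value provably in $\ehas$. So $\ax X_0\vdash ek0=0$, and item 1 gives
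$\ax X_0+\Delta\vdash\chi$.
\end{proof}

\section{Consequences of the two schemes}

\subsection{Finitely branching bar induction}

Under $\TBR$, for all standard $Y,G,K$ there is a \emph{standard} $B$ satisfying
(\ref{br}) at all standard $s$. Indeed, we can take $B=bNYGK$, because a standard
$s$ has length less than $N$. We then say that $B$ is defined by bar recursion.
It matters that (\ref{br}) holds with genuine equality, and not merely with
$=^{\st}$, as this allows us to substitute in arbitrary formulas.

\begin{lemma}\label{fbi}
The following is provable in $\base+\TBR$. Let $Y,U,V$ be standard, and suppose
that for all standard $s^{\sigma^*}$ and $v^\rho$:
\begin{enumerate}
\item[(i)] if $Y\hat s<|s|$, then $\Psi(s,v)$;
\item[(ii)] if $Y\hat s\ge|s|$ and
$\forall u\in Usv\,\forall v'\in Vsv\,\Psi(s*u,v')$, then $\Psi(s,v)$.
\end{enumerate}
Then $\Psi(s,v)$ holds for all standard $s$ and $v$.
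\end{lemma}
\begin{proof}
By bar recursion with $\tau=\rho\to0$, define a standard $D$ such that for
standard $s$,
\[ Dsv=\begin{cases}0&\text{if }Y\hat s<|s|,\\
1+\max\{D(s*u)v':u\in Usv,\ v'\in Vsv\}&\text{otherwise,}\end{cases} \]
where $\max\emptyset=0$. We prove $\fst s,v\,(Dsv<k\to\Psi(s,v))$ by external
induction on $k$. The case $k=0$ is vacuous. Let $Dsv<k+1$. If $Y\hat s<|s|$, use
(i). Otherwise all $u\in Usv$ and $v'\in Vsv$ are standard and satisfy
$D(s*u)v'<k$, so the induction hypothesis and (ii) apply. Since $Dsv$ is standard
for standard $s$ and $v$, the lemma follows.
\end{proof}

\subsection{The classical case}

\begin{prop}\label{dc}
$\PP+\TBR\vdash\DC$.
\end{prop}
\begin{proof}
First let $\Phi(s,u)$ be $\fst v\,\varphi(s,u,v)$. Assume the premise of $\DC$, and
suppose the conclusion fails. Then
$\fst\alpha\,\est n,v\,\neg\varphi(\bar\alpha n,\alpha n,v)$, so $\HACi$ gives
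standard $Y$ and $Q$ with
\begin{equation}\label{neg}
\fst\alpha\,\exists n\le Y\alpha\,\exists v\in Q\alpha\,
\neg\varphi(\bar\alpha n,\alpha n,v).
\end{equation}
The premise implies $\fst s,p\,\est u\,\forall v\in pu\,\varphi(s,u,v)$, since the
entries of $pu$ are standard. So $\HACi$ also gives a standard $\varepsilon$ with
\begin{equation}\label{pos}
\fst s,p\,\exists u\in\varepsilon sp\,\forall v\in pu\,\varphi(s,u,v).
\end{equation}
Define a standard $B$ by bar recursion, with $Gs=Q\hat s$ and with $Ksp$ the
concatenation of the sequences $pu$ for $u\in\varepsilon sp$. Put
$Us=\varepsilon s(\lambda u.B(s*u))$ and
\[ \Psi(s):\equiv\exists i<|s|\,\exists v\in Bs\,\neg\varphi(\bar si,(s)_i,v). \]
Let $s$ be standard. If $Y\hat s<|s|$, then $Bs=Q\hat s$, and $\Psi(s)$ follows
from (\ref{neg}) with $\alpha=\hat s$. Now suppose that $Y\hat s\ge|s|$ and that
$\Psi(s*u)$ holds for all $u\in Us$. By (\ref{pos}) there is a $u\in Us$ with
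$\forall v\in B(s*u)\,\varphi(s,u,v)$. Take $i\le|s|$ and $v\in B(s*u)$ witnessing
$\Psi(s*u)$. The choice of $u$ rules out $i=|s|$, and $v\in Bs$ by the definition
of $K$. Hence $\Psi(s)$. Lemma \ref{fbi}, with a dummy second variable and $V$
constantly $\langle0\rangle$, now yields $\Psi(\langle\rangle)$. This is absurd.

In general, Theorem \ref{old}.2 lets us write $\Phi(s,u)$ as
$\est x\,\fst v\,\varphi(s,u,x,v)$. Apply the case just proved to sequences $s'$ of
pairs and the formula $\fst v\,\varphi(s,u,x,v)$, where $s$ is the sequence of
first components of $s'$ and $(u,x)$ is the next pair. The first components of the
resulting standard sequence form the required $\alpha$.
\end{proof}

\subsection{The constructive case}

\begin{prop}\label{bi}
$\HH+\TBR\vdash\BI$.
\end{prop}
\begin{proof}
Assume the premises of $\BI$. Write $\Phi(s)$ as $\est x\,\Theta(s,x)$, where
$\Theta(s,x)$ is $\fst v\,\varphi(s,x,v)$ and stays true when $x$ is enlarged.

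By $\ax{HAC}$ there is a standard $Y$ with
$\fst\alpha\,\exists n\le Y\alpha\,\Phi(\bar\alpha n)$. If $s$ is standard and
$Y\hat s<|s|$, then $\Phi$ holds of an initial segment of $s$, and therefore of
$s$, by the second premise and external induction. The condition $Y\hat s<|s|$ is
decidable, so $\ax{HAC}$ and merging give a standard $G$ with
\[ \fst s\,\big(Y\hat s<|s|\to\Theta(s,Gs)\big). \]
The second premise also implies
$\fst s,p\,\big(\fst u\,\Theta(s*u,pu)\to\est x\,\Theta(s,x)\big)$. Here the
antecedent has the form required in $\ax{HIP}$. So $\ax{HIP}$, $\ax{HAC}$ and
merging give a standard $K$ with
\[ \fst s,p\,\big(\fst u\,\Theta(s*u,pu)\to\Theta(s,Ksp)\big). \]
Define a standard $B$ by bar recursion from $Y,G,K$, and put
$\Psi(s,v):\equiv\varphi(s,Bs,v)$. For standard $s$ and $v$ we have $\Psi(s,v)$ if
$Y\hat s<|s|$, and in either case of (\ref{br}) we have
\[ \fst u,v'\,\Psi(s*u,v')\to\Psi(s,v). \]
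As $\Psi$ is internal, $\ax{HGMP}$, $\ax{HAC}$ and merging turn this into condition
(ii) of Lemma \ref{fbi} for some standard $U$ and $V$. The lemma gives
$\Theta(\langle\rangle,B\langle\rangle)$, and hence $\Phi(\langle\rangle)$.
\end{proof}

\begin{prop}\label{dns}
$\HH+\BI\vdash\DNS$.
\end{prop}
\begin{proof}
Assume $\fst n\,\neg\neg\Phi(n)$ and $\neg\fst n\,\Phi(n)$, and write $\Phi(n)$ as
$\est u\,\fst v\,\varphi(n,u,v)$. Put
\[ \Psi(s):\equiv\neg\forall i<|s|\,\fst v\,\varphi(i,(s)_i,v). \]
For standard $\alpha$ we have $\neg\fst n,v\,\varphi(n,\alpha n,v)$, so $\ax{HGMP}$
gives a standard $k$ with $\Psi(\bar\alpha k)$. Clearly $\Psi(s)$ implies
$\Psi(s*u)$. Conversely, let $s$ be standard and assume $\fst u\,\Psi(s*u)$. If
$\forall i<|s|\,\fst v\,\varphi(i,(s)_i,v)$, then $\neg\fst v\,\varphi(|s|,u,v)$ for
every standard $u$, contradicting $\neg\neg\Phi(|s|)$. So $\Psi(s)$ holds. Now
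$\BI$ gives $\Psi(\langle\rangle)$, which is absurd.
\end{proof}

\subsection{The standard objects}

\begin{prop}\label{world}\leavevmode
\begin{enumerate}
\item $\base+\CF\vdash\Ext$.
\item Let $\theta$ be a sentence whose atomic subformulas are equations of type
$0$. If $\CC\models\theta$, then $\PP+\CF\vdash\theta^{\st}$.
\end{enumerate}
\end{prop}
\begin{proof}
A propositional combination of equations of type $0$ is equivalent in $\ehas$ to
a single such equation, and we use this without mention.

1. By (\ref{ext}), $\CC$ satisfies
$\forall f,x,y,\tup w\,\exists\tup z\,(x\tup z=_0y\tup z\to fx\tup w=_0fy\tup w)$.
By Lemma \ref{qfac} it has Skolem functionals for $\tup z$. So $\CF$ provides
standard functionals which, on standard $f,x,y,\tup w$, return a tuple $\tup z$
satisfying this implication. This tuple is standard, so $x=^{\st}y$ implies
$fx\tup w=fy\tup w$.

2. We use the familiar normal form argument going back to Kreisel. Put $\theta$
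in prenex form and treat its quantifiers from the inside out, maintaining the
shape $\exists u\,\forall v\,\psi$ with $\psi$ quantifier-free. An existential
quantifier is absorbed into $u$. For a universal one we use
\begin{align*}
\forall z\,\exists u\,\forall v\,\psi(z,u,v)
&\leftrightarrow\forall z,V\,\exists u\,\psi(z,u,Vu)\\
&\leftrightarrow\exists U\,\forall z,V\,\psi(z,UzV,V(UzV)).
\end{align*}
These steps need only classical logic, closure under terms, and quantifier-free
choice. They are valid in $\CC$ by Lemma \ref{qfac}. They are also valid in $\PP$
for the standard objects: there $\HACi$ gives a standard list of candidates, from
which a term selects the first that works. So $\theta^{\st}$ is equivalent in $\PP$
to an instance of $\CF$.
\end{proof}

Since $\CC$ satisfies either $\theta$ or $\neg\theta$, the system $\PP+\CF$ decides
every sentence $\theta^{\st}$ of this kind.

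\subsection{The main theorem}

Let $\ax{TA}_2^{\st}$ be the set of all $\theta^{\st}$ with $\theta$ a true sentence
of second-order arithmetic, written with function variables.

\begin{thm}[Main theorem]\label{main}
Let $\Delta$ be any set of internal sentences.
\begin{enumerate}
\item $\PP+\CSAT+\ST_0+\DC+\Ext+\ax{TA}_2^{\st}+\Delta$ is a conservative extension
of $\epas+\Delta$.
\item $\HH+\CSAT+\BI+\DNS+\Ext+\Delta$ is a conservative extension of
$\ehas+\Delta$.
\end{enumerate}
In particular, for empty $\Delta$ these systems are conservative over $\epa$ and
$\eha$, respectively. Both admit term extraction as in Theorem \ref{extract}.
\end{thm}
\begin{proof}
By Theorem \ref{oldsat} and Propositions \ref{dc}--\ref{world}, the first system
is contained in $\PP+\TBR+\CF+\Delta$ and the second in $\HH+\TBR+\CF+\Delta$. Now
apply Theorem \ref{extract} and Corollary \ref{cons}.
\end{proof}

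\subsection{Discussion}

The extracted program searches for a $k$ with $ekx=0$ and returns $tkx$. Its
partial correctness is proved in the base theory, without bar recursion, and it
terminates on all numbers, all functions and all continuous functionals of type 2.
The search cannot be avoided. By Theorem \ref{oldsat}, $\PP+\CSAT$ proves the
totality, on the standard numbers, of every provably recursive function of
second-order arithmetic, and some of these outgrow all terms of G\"odel's
$\mathcal T$.

Nor could the conservation theorem have had an elementary proof. Second-order
arithmetic proves the consistency of $\epa$. If it proved that $\PP+\CSAT$ is
conservative over $\epa$, then by Theorem \ref{oldsat} it would prove its own
consistency.

\section{The limits of conservativity}

We now show that the restriction to countable index types in
Theorem \ref{main} is necessary. We use the model $\ax{ECF}$ of $\epa$, whose
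objects of type 1 are all functions and whose objects of type 2 are the continuous
functionals on Baire space \cite[Section 2.6]{Tro73}. We also use the disjunction
property of $\eha$ \cite[Corollary 5.24]{Koh08}.

\begin{thm}\label{sharp}
For every type $\sigma$ the following are equivalent:
\begin{enumerate}
\item $\sigma$ contains no arrow, that is, it is one of $0,0^*,0^{**},\dots$;
\item $\HH+\SAT_\sigma$ is conservative over $\eha$;
\item $\PP+\SAT_\sigma$ is conservative over $\epa$;
\item $\PP+\ST_\sigma$ is conservative over $\epa$.
\end{enumerate}
\end{thm}
\begin{proof}
Call $\rho$ a retract of $\sigma$ if there are closed terms $i:\rho\to\sigma$ and
$j:\sigma\to\rho$ such that $j(ix)=x$ is provable. In that case $\SAT_\sigma$
implies $\SAT_\rho$ and $\ST_\sigma$ implies $\ST_\rho$: substitute $jx$ for $x$ in
$\Phi$ and compose the resulting functional with $i$. A type without arrows is a
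retract of $0$, so item 1 implies the others by Theorem \ref{main}. If $\sigma$
contains an arrow, then $1=0\to0$ is a retract of $\sigma$. It therefore remains to
refute items 2--4 for $\sigma=1$.

\emph{Item 2.} We adapt the observation in \cite[Section 3]{BBS17} that finite
choice decides equality. By $\ax I$ there is a sequence $w$ containing all standard
objects of type 1. By $\SAT_1$ there is an $F$ with $(w)_{Ff}=f$ for all standard
$f$. For standard $f$ and $g$ we then have $f=g\leftrightarrow Ff=_0Fg$, so this
equality is decidable. Hence $\HH+\SAT_1$ proves $\chi\lor\neg\chi$ for every
sentence $\chi\equiv\forall n\,(tn=0)$ with $t$ closed. If $\chi$ is independent of
$\eha$, the disjunction property shows that $\eha$ does not prove this.

\emph{Item 3.} Let $\mathrm{tr}(F)=\lambda n.F(\widehat{s_n})$ for $F$ of type 2,
where $s_n$ is the finite sequence of numbers coded by $n$. The internal sentence
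``$\mathrm{tr}$ is injective'' holds in $\ax{ECF}$. We refute it in $\PP+\SAT_1$.
If $\mathrm{tr}$ is injective, then
\[ \fst f\,\exists k\,\big(\st(k)\land\fst F\,(\mathrm{tr}(F)=f\to Ff<k)\big), \]
because there is at most one $F$ to consider. By $\SAT_1$ such a $k$ is given by
$Gf$ for some $G$. Since $\fst f\,\est k\,(k=Gf)$, the scheme $\HACi$ gives a
standard $F$ with $Gf\le Ff$ for all standard $f$. For the standard function
$f=\mathrm{tr}(F)$ we get $Ff<Gf\le Ff$, a contradiction.

\emph{Item 4.} This is a form of Grilliot's trick \cite{Gri71}. By $\ST_1$ there is
a standard $F$ such that $Ff=0\leftrightarrow\forall n\,(fn=0)$ for all standard
$f$. Let $\delta_k$ be the characteristic function of $\{k\}$. Define $fn=1$ if $n$
is the least number with $F\delta_n=0$, and $fn=0$ otherwise. This $f$ is given by
a term in $F$, so it is standard. If $F\delta_k=0$ for some $k$, standard or not,
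then $f=\delta_k$ for the least such $k$. But then $Ff=0$ although $f$ is not
identically zero, which is impossible. So $\PP+\ST_1$ proves
\[ \exists F\,\big(F(\lambda n.0)=0\land\forall k\,(F\delta_k\ne0)\big), \]
and this sentence fails in $\ax{ECF}$.
\end{proof}

The concluding section of \cite{BBS17} (arXiv version) asks whether $\HH$ proves
saturation at all types, and whether adding it is conservative over $\eha$. By
Theorem \ref{sharp}, both answers are negative.

Theorem \ref{main} does not include the parameter-free transfer principle of van
den Berg and Sanders. In fact it cannot, even for the simplest formulas.

\begin{prop}
The system $\PP+\CSAT$, extended with
$\fst n\,(tn=0)\to\forall n\,(tn=0)$ for closed terms $t$ of type 1, is not
conservative over $\epa$. Consequently $\PP$ has no largest extension that is
conservative over $\epa$.
\end{prop}
\begin{proof}
Let $\forall n\,(tn=0)$ express the consistency of $\epa$. It is provable in
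second-order arithmetic, so $\PP+\CSAT\vdash\fst n\,(tn=0)$ by
Theorem \ref{oldsat}. Transfer then gives a sentence which $\epa$ does not prove.
For the last claim, note that $\PP+\CSAT$ is conservative by Theorem \ref{main},
and that $\PP$ with parameter-free transfer is conservative by \cite{BS19}.
\end{proof}

\section{Conclusion and directions for future work}

In the absence of transfer, the countable forms of saturation, standardization
and choice can be used freely in $\PP$ without producing a single new internal
theorem, and at index type 1 this ceases to be true.

Two questions seem worth pursuing. First, Theorem \ref{sharp} shows that full
saturation is not conservative over $\epa$, but it does not identify the internal
consequences, nor does it settle the suggestion in \cite{BBS17} that the resulting
system is as strong as higher-order arithmetic. Secondly, for each fixed numeral
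$N$ the functional $bN$ can be written down without recursion at higher types.
This suggests that Theorem \ref{main} has analogues over base theories much weaker
than $\epa$. We have not proved this, and our argument uses external induction in
Lemma \ref{fbi}.

\end{document}
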